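\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\U}{\mathrm{Um}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gab}{G_{ab}}
\newcommand{\ZX}{\Z[X^{\pm1}]}
\newcommand{\gb}{\mathbf g}
\newcommand{\mb}{\mathbf m}
\newcommand{\rb}{\mathbf r}
\newcommand{\nielsen}{\mathfrak n}
\newcommand{\tsys}{\mathfrak t}

\title[Primitive vectors and Nielsen equivalence]{Primitive vectors and
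Nielsen equivalence in split Abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G = M \rtimes C$ be a finitely generated group with $M$ Abelian and $C$
cyclic. We give short proofs of Guyot's theorems on the Nielsen classes and
T-systems of $G$. They rest on one criterion: an element lying over a generator
of $C$ can be brought into a generating $n$-tuple by Nielsen moves exactly when
it comes from a primitive vector under the induced map $\Z^n \to \Gab$.
When $M$ is a cyclic module, this yields a normal form for generating pairs
which is valid for every $C$. It follows that Guyot's determinant alone
classifies generating pairs, which strengthens his criterion and corrects one of
his counting formulas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generating vectors and unimodular rows}
Let $G$ be a group of rank $\rk(G)$ and let $\V_n(G)$ be the set of its
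generating $n$-vectors. We always take $n \ge \max(\rk(G), 2)$.
A \emph{Nielsen move} replaces one entry $g_i$ of a vector $\gb \in G^n$ by
$g_i^{-1}$, or by $g_jg_i$ with $j \ne i$. We write $\gb \sim \gb'$ if a sequence
of moves leads from $\gb$ to $\gb'$. The resulting \emph{Nielsen classes} are the
orbits of the automorphism group of the free group $F_n$
\cite[Proposition I.4.1]{LS77}. The orbits of $\Aut(G) \times \Aut(F_n)$ on
$\V_n(G)$ are the \emph{T-systems}. Let $\nielsen_n(G)$ and $\tsys_n(G)$ be the
numbers of Nielsen classes and of T-systems in $\V_n(G)$.

From now on $G = M \rtimes C$ is finitely generated, $M$ is Abelian and
$C = \langle a \rangle$ is cyclic. Conjugation makes $M$ a faithful module over a
quotient $R$ of $\Z[C]$. Let $\alpha \in R$ be the image of $a$, let
$T = \langle -1, \alpha \rangle \subset R^{\times}$ and let
$M_C = M/(1 - \alpha)M$, so that $\Gab = M_C \times C$. We write $\rk_R(M)$ for
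the least number of generators of the module $M$, and $\U_k(M)$ for the set of
rows in $M^k$ which generate it. The elementary matrices generate the group
$\E_k(R)$. Together with the diagonal matrices with entries in $T$, they generate
a group $\Gamma_k(R)$. The assignment $\mb \mapsto (\mb, a)$ induces a map
$$\Phi_a : \U_{n-1}(M)/\Gamma_{n-1}(R) \longrightarrow \V_n(G)/\Aut(F_n),$$
see Lemma \ref{LemMoves}.

Our purpose is to give simpler proofs of the three theorems stated in the
introduction of Guyot's article \cite{Guy16a}. Here is the first one.

\begin{Atheorem} \label{ThA}
We have $n > \rk_R(M)$ and $\Phi_a$ is onto precisely in the following cases:
\begin{itemize}
\item[$(i)$] $n > \rk(\Gab)$;
\item[$(ii)$] $C$ is infinite;
\item[$(iii)$] $\rk(G) > \rk(M_C)$ and $M_C \not\simeq \Z^{\rk(G) - 1}$;
\item[$(iv)$] $|C| \in \{2, 3, 4, 6\}$ and $M_C \simeq \Z^{\rk(G) - 1}$.
\end{itemize}
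In case $(ii)$, the map $\Phi_a$ is a bijection.
\end{Atheorem}

\subsection{Main results}
The other two theorems concern the case $M = R$. Let $b$ be the identity of $R$,
seen as an element of $G$. Put $\nu = 1 + \alpha + \cdots + \alpha^{|C| - 1}$ if
$C$ is finite, and $\nu = 0$ otherwise. Let $\Lambda = R/\nu R$ and let
$T_\Lambda$ be the image of $T$ in $\Lambda$. Evaluating $(X^k - 1)/(X - 1)$ at
$\alpha$ gives an element $d(a^k)$ of $\Lambda$ which depends only on $a^k$.
Guyot's determinant is, up to sign,
$$D(rc, r'c') = r\,d(c') - r'd(c) \in \Lambda \qquad (r, r' \in R,\ c, c' \in C).$$

\begin{Atheorem} \label{ThB}
Let $G = R \rtimes C$.
\begin{itemize}
\item[$(i)$] The map $\Delta : \gb \mapsto T_\Lambda D(\gb)$ induces a bijection
from $\V_2(G)/\Aut(F_2)$ onto $\Lambda^\times/T_\Lambda$, whose inverse is induced
by $r \mapsto (r, ba)$. Thus $\nielsen_2(G) = |\Lambda^\times/T_\Lambda|$.
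\item[$(ii)$] If $C$ is finite and $\Gab$ is infinite, then we also have
$$\nielsen_2(G) = \max(\varphi(|C|)/2, 1)\,|U/T_\Lambda|,$$
where $\varphi$ is Euler's function and $U$ is the image of $R^\times$ in
$\Lambda^\times$.
\item[$(iii)$] If $\SL_2(R) = \E_2(R)$, then $\nielsen_3(G) = 1$. This hypothesis
holds whenever $C$ is finite.
\item[$(iv)$] $\nielsen_n(G) = 1$ for every $n \ge 4$.
\end{itemize}
\end{Atheorem}

In \cite{Guy16a}, the bijection $(i)$ is obtained when $C$ is infinite or $\Gab$
is finite. The general criterion given there says that two generating pairs are
equivalent if and only if they have the same $\Delta$ and are equivalent in
$\Gab$. This follows from $(i)$, which shows the last condition to be redundant.

Formula $(ii)$ appears in \cite{Guy16a} with $\Lambda^\times$ in place of $U$, and
is false in that form. For $G = \Z \times \Z/5\Z$ we have $\Lambda = \Z/5\Z$, so
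that it predicts four classes, whereas there are two (by $(i)$, or by
\cite{Oan11}).

Let $A(C) \subset \Aut(C)$ be the group induced on $C = G/R$ by the automorphisms
of $G$ which map $R$ onto itself. Adjoining the inversion of $C$ gives a group
$A'(C)$.

\begin{Atheorem} \label{ThC}
Let $G = R \rtimes C$.
\begin{itemize}
\item[$(i)$] We have $\tsys_2(G) \le |\Aut(C)/A'(C)| < \infty$. If $C$ is infinite
or $\Gab$ is finite, then $\tsys_2(G) = 1$. If $\Gab$ is infinite and $R$ is
characteristic in $G$, then $\tsys_2(G) = |\Aut(C)/A'(C)|$.
\item[$(ii)$] If $C$ is infinite and $R$ is characteristic in $G$, then
$|A(C)| \le 2$ and
$$\nielsen_3(G) \le |A(C)|\,\nielsen_2(G)\,\tsys_3(G), \qquad
|\SK_1(R)| \le |A(C)|\,\tsys_3(G).$$
\end{itemize}
\end{Atheorem}

The condition that $\Gab$ be infinite in $(i)$ is present in Section 3.4 of
\cite{Guy16a}, but not in its introduction. It is needed: in the non-Abelian group
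$\Z/11\Z \rtimes \Z/5\Z$, the subgroup $R$ is characteristic and $A(C)$ is trivial,
so the index is $2$, while $\tsys_2(G) = 1$.

\subsection{Method and earlier work}
The only earlier proofs we know are those of \cite{Guy16a}. They reduce a
generating pair to the form $(u, c)$ with $u \in R^\times$ and $c \in C$. This uses
the classification of Nielsen classes in Abelian groups \cite{DG99, Oan11}, a case
distinction on $C$ and $\Gab$, and a lemma on lifting units from $\Lambda$ to $R$.

We dispense with all three by making two changes. First, we only ask whether a
given element of $\Gab$ is the image of a primitive vector of $\Z^n$, a question
settled by a greatest common divisor. Second, we move the last entry to $ba$
rather than into $C$. This is always possible. Moreover $\langle ba \rangle$ meets
$R$ in $\nu R$, so reducing the first entry modulo $\nu$ is just multiplying it by
a power of the second.

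Theorem \ref{ThB}.$i$ then requires nothing beyond the Smith normal form. Three
outside results are used elsewhere: Magnus's generators, for the injectivity of
$\Phi_a$; Bass's stable range theorem; and a theorem of Dennis, Magurn and
Vaserstein, for the last sentence of Theorem \ref{ThB}.$iii$ only. The proofs in
\cite{Guy16a} depend on these too. They also quote a theorem of Suslin
\cite[Theorem 7.2]{Sus77} and the main theorem of \cite{Guy16b}. We prove what is
needed of both.

The maps $\Phi_a$ and $\Delta$, the moves of Lemma \ref{LemMoves}, and the uses
made below of Magnus's generators and of Mennicke symbols all come from
\cite{Guy16a}. Invariants built from determinants of derivations were studied
earlier by Lustig and Moriah \cite{LM93}, and the equality $\tsys_2(G) = 1$ for
infinite $C$ is due to Brunner \cite{Bru74}. Lemmas \ref{LemCoprime} and
\ref{LemPrimitive} are folklore, and Lemma \ref{LemLaurent} is proved by Suslin's
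method of monic polynomials, see \cite[Chapter III]{Lam06}.

Section \ref{SecPrelim} contains the facts on vectors and rows that we need.
Theorem \ref{ThA} is proved in Section \ref{SecMC}, and Theorems \ref{ThB} and
\ref{ThC} in Section \ref{SecRC}. The proof of Theorem \ref{ThB}.$i$ can be read
directly after Sections \ref{SecPrimitive} and \ref{SecLastEntry}.

\section{Preliminary results} \label{SecPrelim}

\subsection{Primitive vectors} \label{SecPrimitive}
A vector of $\Z^n$ is \emph{primitive} if it lies in $p\Z^n$ for no prime $p$, or
equivalently, if it belongs to a basis.

\begin{lemma} \label{LemCoprime}
Let $x, y, z$ be elements of a unique factorization domain with no common prime
divisor, and let $z \ne 0$. Then $x + ty$ is coprime to $z$ for some $t$.
\end{lemma}

\begin{proof}
Let $t$ be the product of the primes dividing $z$ but not $x$. Each prime divisor
of $z$ divides exactly one of $x$ and $ty$.
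\end{proof}

\begin{lemma} \label{LemPrimitive}
Let $K$ be a subgroup of $\Z^n$ and let $v \in \Z^n$. If $L = K + \Z v$ is not
cyclic and lies in $p\Z^n$ for no prime $p$, then $v + K$ contains a primitive
vector.
\end{lemma}

\begin{proof}
Choose a basis in which $K = d_1\Z \times \cdots \times d_n\Z$ with
$d_1 \mid d_2 \mid \cdots \mid d_n$. As $L$ is not contained in the first axis, we
can translate $v$ by an element of $K$ so that $z = \gcd(v_2, \dots, v_n) \ne 0$.
A prime $p$ dividing $v_1$, $d_1$ and $z$ would give $L \subset p\Z^n$. By Lemma
\ref{LemCoprime}, some vector $(v_1 + td_1, v_2, \dots, v_n)$ is primitive.
\end{proof}

\subsection{Unimodular rows}
Rings are commutative. Bass's theorem \cite{Bas64}, \cite[Corollary 6.7.4]{MR87}
reads as follows.

\begin{theorem} \label{ThBass}
Let $A$ be a Noetherian ring of Krull dimension less than $k$. If
$(r_1, \dots, r_k, s) \in \U_{k+1}(A)$, then
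$(r_1 + t_1s, \dots, r_k + t_ks) \in \U_k(A)$ for some $t_i \in A$.
\end{theorem}

\begin{corollary} \label{CorLift}
For such $A$ and $k$, if $\E_k(A)$ is transitive on $\U_k(A)$, then $\E_k(A/I)$ is
transitive on $\U_k(A/I)$ for every ideal $I$.
\end{corollary}

\begin{proof}
Any lift of a row in $\U_k(A/I)$ becomes unimodular once a suitable $s \in I$ is
appended. By Theorem \ref{ThBass}, the row has a lift in $\U_k(A)$.
\end{proof}

\begin{lemma} \label{LemLaurent}
If $R$ is a quotient of $\ZX$ and $k \ge 3$, then $\E_k(R)$ is transitive on
$\U_k(R)$.
\end{lemma}

\begin{proof}
Since $\ZX$ has dimension $2$, we may take $R = \ZX$ by Corollary \ref{CorLift}.
Call a row \emph{reducible} if it lies in the orbit of $(1, 0, \dots, 0)$. A row
with a unimodular proper subrow is reducible, so Theorem \ref{ThBass} settles the
case $k \ge 4$. Let $(f_1, f_2, f_3) \in \U_3(R)$. We may assume $f_3 \ne 0$.

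\emph{Step 1: obtaining a monic entry.}
By Lemma \ref{LemCoprime}, adding a multiple of $f_1$ to $f_2$ makes $f_2$ and
$f_3$ coprime. The ideal $J = f_2R + f_3R$ then contains a non-zero integer, because
$\Q[X^{\pm1}]$ is principal, and it has non-zero image in each $\F_p[X^{\pm1}]$.
Hence $R/J$ is finite and $X^e - 1 \in J$ for some $e \ge 1$. Add
$(X^e - 1)(X^j + X^{-j})$ to $f_1$, with $j$ large, and then apply
$\operatorname{diag}(X^j, X^{-j}, 1) \in \E_3(R)$. Now $f_1$ is a monic polynomial
with constant term $-1$, so that $R/(f_1) = \Z[X]/(f_1)$. Reducing $f_2$ and $f_3$
modulo $f_1$, we get a unimodular row over $\Z[X]$ with a monic entry.

\emph{Step 2: lowering its degree.}
We show that such a row is reducible over $\Z[X]$, by induction on the degree
$\ell$ of the monic entry, say $f_1$. The case $\ell = 0$ is trivial. Only the
classes of $f_2$ and $f_3$ in $B = \Z[X]/(f_1) \simeq \Z^\ell$ matter, and they
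generate the unit ideal. If $\ell = 1$, Euclid's algorithm concludes. If $f_3 = 0$
in $B$, then $(f_1, f_2)$ is unimodular. So let $\ell \ge 2$ and $f_3 \ne 0$ in $B$.

The subgroup $L = \Z f_2 + Bf_3$ lies in no $pB$. It is not cyclic, for otherwise
$f_2$ and $Bf_3$ would lie on the line $\Q f_3$, and so would $B = Bf_2 + Bf_3$. By
Lemma \ref{LemPrimitive}, adding a multiple of $f_3$ makes $f_2$ primitive in $B$.
Let $\lambda : B \to \Z$ be the last coordinate in the basis
$1, X, \dots, X^{\ell - 1}$. The matrix $(\lambda(X^{i+j}))_{0 \le i, j < \ell}$ has
ones on the antidiagonal and zeros above it. Hence every linear form on $B$ is
$y \mapsto \lambda(xy)$ for some $x \in B$, and we can choose $x$ with
$\lambda(xf_2) = 1$. Adding $(1 - \lambda(f_3))xf_2$ to $f_3$ and reducing modulo
$f_1$ gives a monic entry of degree $\ell - 1$.
\end{proof}

\section{Nielsen classes of $M \rtimes C$} \label{SecMC}

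We write $M$ additively, and elements of $G$ as products $mc$ with $m \in M$ and
$c \in C$. Let $\sigma : G \to C$ be the projection and let $\overline g$ be the
image of $g$ in $\Gab$. A vector $\gb \in \V_n(G)$ defines an epimorphism
$$f_\gb : \Z^n \longrightarrow \Gab, \qquad e_i \longmapsto \overline{g_i}.$$

\subsection{Prescribing the last entry} \label{SecLastEntry}
In this subsection, $h$ is an element of $G$ such that $\sigma(h)$ generates $C$.

\begin{lemma} \label{LemMoves}
Let $\mb \in M^{n-1}$ and let $N$ be the submodule spanned by $\mb$.
\begin{itemize}
\item[$(i)$] $(\mb, h) \sim (\mb\gamma, yh)$ for all $\gamma \in \Gamma_{n-1}(R)$
and $y \in N$.
\item[$(ii)$] $(\mb, h)$ generates $G$ if and only if
$N + (\langle h \rangle \cap M) = M$. In that case $[G, G] \subset N$.
\end{itemize}
In particular, if $h \in C$, then $(\mb, h)$ generates $G$ if and only if
$\mb \in \U_{n-1}(M)$.
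\end{lemma}

\begin{proof}
$(i)$. By inverting $m_i$ and conjugating it by powers of the last entry, we can
replace it by $tm_i$ for any $t \in T$. We can then multiply another entry on the
left by $tm_i$, and restore $m_i$. None of this changes the action of the last
entry on $M$. As $T$ generates $R$ additively, the claim follows.

$(ii)$. The subgroup $N$ is normal in $G$, and $(\mb, h)$ generates
$N\langle h \rangle$. The latter maps onto $C$, so it equals $G$ if and only if it
contains $M$. In that case $G/N$ is cyclic.
\end{proof}

Here is the criterion on which the paper rests.

\begin{lemma} \label{LemCriterion}
A vector $\gb \in \V_n(G)$ is equivalent to $(\mb, h)$ for some $\mb \in M^{n-1}$
if and only if $\overline h = f_\gb(w)$ for some primitive $w \in \Z^n$.
\end{lemma}

\begin{proof}
Nielsen moves compose $f_\gb$ with elements of $\GL_n(\Z)$, and every element of
$\GL_n(\Z)$ arises from a sequence of moves. So the condition is necessary, and if
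it holds we may assume that $\overline{g_n} = \overline h$. Multiplying the other
entries by powers of $g_n$, we reach a vector $(\mb, g_n)$ with $\mb \in M^{n-1}$.
By Lemma \ref{LemMoves}.$ii$, the element $hg_n^{-1} \in [G, G]$ lies in the span of
$\mb$. Hence $(\mb, g_n) \sim (\mb, h)$ by Lemma \ref{LemMoves}.$i$.
\end{proof}

\begin{proposition} \label{PropReduction}
Let $\gb \in \V_n(G)$ and let $Q = \Gab/\langle \overline h \rangle$.
\begin{itemize}
\item[$(i)$] If $C$ is infinite, or if $\rk(Q) < n$ and $Q \not\simeq \Z^{n-1}$,
then $\gb \sim (\mb, h)$ for some $\mb \in M^{n-1}$.
\item[$(ii)$] If $M_C \simeq \Z^{n-1}$, then $\gb \sim (\mb, c)$ for some
$\mb \in M^{n-1}$ and some generator $c$ of $C$. The set $\{c, c^{-1}\}$ is
determined by $\gb$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$. Choose $v$ with $f_\gb(v) = \overline h$. If $C$ is infinite, then
$\sigma(h)$ is not a proper power, so $v$ is primitive. Otherwise, put
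$L = \ker f_\gb + \Z v$, so that $\Z^n/L \simeq Q$. Since $\rk(Q) < n$, the group
$L$ lies in no $p\Z^n$. If it were cyclic, it would therefore be generated by a
primitive vector, giving $Q \simeq \Z^{n-1}$. So $v + \ker f_\gb$ contains a
primitive vector by Lemma \ref{LemPrimitive}. In both cases Lemma
\ref{LemCriterion} applies.

$(ii)$. The quotient of $\Z^n$ by $f_\gb^{-1}(C)$ is $M_C \simeq \Z^{n-1}$. Hence
$f_\gb^{-1}(C) = \Z w$ with $w$ primitive, and $f_\gb(w)$ generates $C$. The only
primitive vectors in $\Z w$ are $\pm w$. By Lemma \ref{LemCriterion}, the possible
values of $c$ are exactly $f_\gb(w)^{\pm1}$.
\end{proof}

\subsection{The map $\Phi_a$}
Let $x_1, \dots, x_n$ be a basis of $F_n$. We use the following theorem of Magnus
\cite{Mag35}, see also \cite[Section I.4]{LS77}. The kernel of
$\Aut(F_n) \to \GL_n(\Z)$ is generated by the automorphisms
\begin{equation} \label{EqMagnus}
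x_i \mapsto x_jx_ix_j^{-1}, \qquad x_i \mapsto x_i\,x_jx_kx_j^{-1}x_k^{-1},
\end{equation}
where $i, j, k$ are distinct and the basis elements other than $x_i$ are fixed.

\begin{proof}[Proof of Theorem \ref{ThA}]
To say that $n > \rk_R(M)$ and $\Phi_a$ is onto is to say that every
$\gb \in \V_n(G)$ is equivalent to some $(\mb, a)$ with $\mb \in M^{n-1}$. We claim
that this amounts to the following condition:
\begin{itemize}
\item[$(*)$] $\rk(M_C) < n$, and if $M_C \simeq \Z^{n-1}$ then $a^{\pm1}$ are the
only generators of $C$.
\end{itemize}
Sufficiency is Proposition \ref{PropReduction} for $h = a$, where $Q = M_C$.
Conversely, if $(\mb, a)$ generates $G$, then $\rk(M_C) < n$ and $(\mb, c)$ generates
$G$ for every generator $c$ of $C$. When $M_C \simeq \Z^{n-1}$, the relation
$(\mb, c) \sim (\mb', a)$ forces $c = a^{\pm1}$ by Proposition
\ref{PropReduction}.$ii$. This proves the claim.

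Since $\Gab = M_C \times C$ has rank at most $n$, condition $(*)$ holds if $C$ is
infinite. It holds if $n > \rk(\Gab)$, for then $M_C \simeq \Z^{n-1}$ forces $C = 1$.
In the remaining case $C$ is finite and $n = \rk(\Gab) = \rk(G)$. Then
$M_C \simeq \Z^{n-1}$ forces $C \ne 1$, and $(*)$ says that $(iii)$ or $(iv)$ holds.

Finally, let $C$ be infinite and let $(\mb', a) = (\mb, a)\psi$ with
$\psi \in \Aut(F_n)$. Then $\psi$ preserves the exponent sum of $x_n$. The stabilizer
of the last coordinate function in $\GL_n(\Z)$ is
$\Z^{n-1} \rtimes \GL_{n-1}(\Z)$, and is generated by the images of
\begin{equation} \label{EqStab}
x_i \mapsto x_i^{-1} \quad (i < n), \qquad x_i \mapsto x_jx_i \quad (j < n,\ i \ne j).
\end{equation}
So $\psi$ is a product of automorphisms \eqref{EqMagnus} and \eqref{EqStab} and of
their inverses. Each factor takes a vector $(m_1, \dots, m_{n-1}, ya)$, with
$m_i, y \in M$, to a vector of the same shape, and changes a single entry. If that
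entry is $m_i$, it is multiplied by an element of $T$, or a multiple of some other
$m_j$ is added to it. Therefore $\mb' \in \mb\,\Gamma_{n-1}(R)$, and $\Phi_a$ is
injective.
\end{proof}

\section{Nielsen classes and T-systems of $R \rtimes C$} \label{SecRC}

We now take $M = R$. Note that $M_C$ is cyclic, being a quotient of $\Z$.

\subsection{Generating pairs}

\begin{proof}[Proof of Theorem \ref{ThB}.$i$]
The map $\delta : G \to \Lambda^2$ given by $\delta(rc) = (r + \nu R, d(c))$
satisfies
$$\delta(gg') = \delta(g) + \sigma(g)\delta(g'), \qquad
\delta(g^{-1}) = -\sigma(g)^{-1}\delta(g).$$
Since $D(g, g') = \det(\delta(g), \delta(g'))$, every Nielsen move multiplies $D$ by
an element of $T_\Lambda$.

Let $h = ba$. The group $Q = \Gab/\langle \overline h \rangle$ is generated by the
image of $a$, so it is finite cyclic if $C$ is finite. By Proposition
\ref{PropReduction}.$i$, every generating pair is equivalent to $(r, h)$ for some
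$r \in R$.

If $C$ is finite, then $h^{|C|} = \nu$ and $\alpha\nu = \nu$. Hence, whether $C$ is
finite or not,
$$\langle h \rangle \cap R = \Z\nu = \nu R.$$
By Lemma \ref{LemMoves}.$ii$, the pair $(r, h)$ generates $G$ if and only if
$r + \nu R \in \Lambda^\times$. As $D(r, h) = r + \nu R$, the map $\Delta$ is well
defined from the set of Nielsen classes onto $\Lambda^\times/T_\Lambda$. Suppose that
$\Delta(r, h) = \Delta(r', h)$. Then $r' - tr \in \nu R$ for some $t \in T$, so that
$r' - tr$ is a power of $h$. Hence $(r, h) \sim (tr, h) \sim (r', h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}.$ii$]
Here $M_C \simeq \Z$. Proposition \ref{PropReduction}.$ii$ divides the Nielsen classes
into $\max(\varphi(|C|)/2, 1)$ families, one for each set $\{c, c^{-1}\}$ of
generators of $C$. The family of $c$ is represented by the pairs $(u, c)$ with
$u \in R^\times$. We have $D(u, c) = uD(b, c)$, so $\Delta$ maps this family
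bijectively onto a coset of $U/T_\Lambda$.
\end{proof}

\subsection{Longer generating vectors}

\begin{proof}[Proof of Theorem \ref{ThB}.$iii$ and $iv$]
For $n \ge 3$, the map $\Phi_a$ is onto by Theorem \ref{ThA}.$i$. So
$\nielsen_n(G) = 1$ as soon as $\E_{n-1}(R)$ is transitive on $\U_{n-1}(R)$. For
$n \ge 4$, this is Lemma \ref{LemLaurent}. For $n = 3$, it is equivalent to
$\SL_2(R) = \E_2(R)$. Indeed, every unimodular pair is the first row of a matrix in
$\SL_2(R)$, and such a matrix is elementary if its first row is $(1, 0)$.

For $C$ finite cyclic, Dennis, Magurn and Vaserstein \cite{DMV84} proved that
$\SL_2(\Z[C]) = \E_2(\Z[C])$. As $\Z[C]$ has dimension $1$, this property passes to
$R$ by Corollary \ref{CorLift} with $k = 2$.
\end{proof}

\subsection{T-systems}
For $u \in R^\times$, let $Y_u$ be the automorphism $rc \mapsto (ur)c$ of $G$.

\begin{proof}[Proof of Theorem \ref{ThC}.$i$]
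Suppose that $C$ is infinite or $\Gab$ is finite. By Proposition
\ref{PropReduction}.$i$ with $h = a$, every generating pair is equivalent to some
$(u, a) = Y_u(b, a)$ with $u \in R^\times$. So $\tsys_2(G) = 1$. For infinite $C$ we
also have $A'(C) = \Aut(C)$.

There remains the case where $C$ is finite and $M_C \simeq \Z$. By Proposition
\ref{PropReduction}.$ii$, every T-system contains a pair $(b, c)$ with $c$ a generator
of $C$. Let $\phi \in \Aut(G)$ map $R$ onto itself and induce $\theta \in A(C)$. The
conjugates of $u = \phi(b)$ generate $R$, so $u$ is a unit. Lemma
\ref{LemMoves}.$i$ gives
\begin{equation} \label{EqAut}
\phi(b, c) \sim (u, \theta(c)) = Y_u(b, \theta(c)).
\end{equation}
Since also $(b, c) \sim (b, c^{-1})$, the T-system of $(b, c)$ depends only on the
$A'(C)$-orbit of $c$. There are $|\Aut(C)/A'(C)|$ such orbits, whence the bound.

If $R$ is characteristic, then \eqref{EqAut} holds for every $\phi \in \Aut(G)$. So
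$(b, c') \sim \phi(b, c)$ implies $c' = \theta(c)^{\pm1}$ by Proposition
\ref{PropReduction}.$ii$, and the bound is attained.
\end{proof}

Recall that $\SK_1(R) = \SL(R)/\E(R)$, where the groups are the unions over all
sizes. By Whitehead's lemma, the elementary and diagonal matrices generate a normal
subgroup of $\GL(R)$ with quotient $\SK_1(R)$.

\begin{proof}[Proof of Theorem \ref{ThC}.$ii$]
The kernel $H$ of $\Aut(G) \to A(C)$ has index $|A(C)| \le |\Aut(\Z)| = 2$. So the
number $s$ of $H$-orbits on the set of Nielsen classes of triples is at most
$|A(C)|\,\tsys_3(G)$. Identify this set with $\U_2(R)/\Gamma_2(R)$ by Theorem
\ref{ThA}. An element $\phi \in H$ is $R$-linear on $R$, so it acts there as a unit
$u$, and $\phi(\rb, a) \sim (u\rb, a)$ by Lemma \ref{LemMoves}.$i$. Thus each
$H$-orbit has at most $|R^\times/T| = \nielsen_2(G)$ elements, and
$\nielsen_3(G) \le \nielsen_2(G)\,s$.

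For $\rb \in \U_2(R)$, let $[\rb] \in \SK_1(R)$ be its Mennicke symbol, that is, the
class of a matrix in $\GL_2(R)$ with first row $\rb$. Two such matrices differ by a
triangular factor, so $[\rb]$ is well defined. It is unchanged when $\rb$ is
multiplied by an elementary or a diagonal matrix, so it is constant on $H$-orbits. By
Lemma \ref{LemLaurent}, elementary row and column operations bring any matrix in
$\GL_k(R)$ with $k \ge 3$ into $\GL_{k-1}(R)$. Hence every element of $\SK_1(R)$ is a
symbol, and $|\SK_1(R)| \le s$.
\end{proof}

\begin{thebibliography}{DMV84}

\bibitem[Bas64]{Bas64} H. Bass, \emph{$K$-theory and stable algebra},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{22} (1964), 5--60.

\bibitem[Bru74]{Bru74} A. M. Brunner, \emph{Transitivity-systems of certain
one-relator groups}, Lecture Notes in Math. \textbf{372}, Springer, 1974, 131--140.

\bibitem[DG99]{DG99} P. Diaconis and R. Graham, \emph{The graph of generating sets
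of an abelian group}, Colloq. Math. \textbf{80} (1999), 31--38.

\bibitem[DMV84]{DMV84} R. K. Dennis, B. A. Magurn and L. N. Vaserstein,
\emph{Generalized Euclidean group rings}, J. Reine Angew. Math. \textbf{351} (1984),
113--128.

\bibitem[Guy16a]{Guy16a} L. Guyot, \emph{Generators of split extensions of Abelian
groups by cyclic groups}, arXiv:1604.08896.

\bibitem[Guy16b]{Guy16b} L. Guyot, \emph{On quotients of generalized Euclidean group
rings}, arXiv:1604.08639.

\bibitem[Lam06]{Lam06} T. Y. Lam, \emph{Serre's problem on projective modules},
Springer, 2006.

\bibitem[LM93]{LM93} M. Lustig and Y. Moriah, \emph{Generating systems of groups and
Reidemeister--Whitehead torsion}, J. Algebra \textbf{157} (1993), 170--198.

\bibitem[LS77]{LS77} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group
theory}, Springer, 1977.

\bibitem[Mag35]{Mag35} W. Magnus, \emph{\"Uber $n$-dimensionale
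Gittertransformationen}, Acta Math. \textbf{64} (1935), 353--367.

\bibitem[MR87]{MR87} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian rings}, Wiley, 1987.

\bibitem[Oan11]{Oan11} D. Oancea, \emph{A note on Nielsen equivalence in finitely
generated abelian groups}, Bull. Aust. Math. Soc. \textbf{84} (2011), 127--136.

\bibitem[Sus77]{Sus77} A. A. Suslin, \emph{On the structure of the special linear
group over polynomial rings}, Math. USSR Izv. \textbf{11} (1977), 221--238.

\end{thebibliography}
\end{document}
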